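\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{known}{Theorem}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{Normal subsets covered by finitely many Engel subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a conjugation-invariant subset of a finite, or more generally locally graded, group. Suppose that $X$ is covered by $m$ subgroups which are $n$-Engel groups, and let $W=\gen X$. We prove that $W/Z_c(W)$ and $\gamma_{c+1}(W)$ have $(m,n)$-bounded exponent, where $c$ is $m$ times the largest class of a torsion-free nilpotent $n$-Engel group. This value of $c$ is optimal for all $m$ and $n$. If $X$ consists of Engel elements, it follows that $W$ is $s$-Engel for some $s=s(m,n)$. In particular, a theorem of Shumyatsky and Silveira on multilinear commutator words holds for every word, with a bound independent of the word.
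\end{abstract}

\maketitle

\section{Introduction}

We write $[x,y]=x^{-1}y^{-1}xy$, and $[y,{}_nx]$ for the left-normed commutator $[y,x,\dots,x]$ with $n$ copies of $x$. An element $x\in G$ is \emph{Engel in $G$} if for each $y\in G$ there is $n$ with $[y,{}_nx]=1$. It is \emph{$n$-Engel} if the same $n$ works for all $y$. A group is $n$-Engel if all its elements are. A \emph{normal subset} is a union of conjugacy classes. A group is \emph{locally graded} if each nontrivial finitely generated subgroup has a proper subgroup of finite index; finite, residually finite and soluble groups are examples. We abbreviate ``bounded above in terms of $a,b,\dots$ only'' to ``$(a,b,\dots)$-bounded''.

\subsection*{Previous results}
To our knowledge, the best result on coverings of word values by Engel subgroups is the following.

\begin{known}[Shumyatsky and Silveira \cite{SS}]
Let $w$ be a multilinear commutator word. Suppose that the $w$-values of a finite group $G$ are covered by $m$ subgroups all of whose elements are $n$-Engel in $G$. Then the verbal subgroup $w(G)$ is $s$-Engel for some $(m,n,w)$-bounded $s$.
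\end{known}

Earlier, Acciarri and Shumyatsky \cite{AS} had bounded the exponent and rank of $\gamma_k(G)$ when the $\gamma_k$-values are covered by boundedly many subgroups of bounded exponent or rank. Without a covering hypothesis, if all $w$-values in a locally graded group are $n$-Engel, then $w(G)$ is known to be locally nilpotent when $w$ is a non-commutator word \cite{BSTT} or a power of a multilinear commutator \cite{STT}. All these results depend on the shape of the word.

For a single locally nilpotent $n$-Engel group $H$, there is an $n$-bounded $c$ such that $\gamma_{c+1}(H)$ and $H/Z_c(H)$ have $n$-bounded exponent. The first statement is due to Burns and Medvedev \cite{BM}, and the second to Crosby and Traustason \cite{CT}.

\subsection*{New results}
Let $\kappa(n)$ be the largest class of a torsion-free nilpotent $n$-Engel group. It is finite by a theorem of Zelmanov; this also follows from \cite{BM}. For example, $\kappa(1)=1$ and $\kappa(2)=2$.

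\begin{thmx}\label{A}
Let $m,n$ be positive integers and put $c=m\,\kappa(n)$. There is a positive integer $e=e(m,n)$ with the following property. Let $X$ be a normal subset of a locally graded group, covered by $m$ subgroups which are $n$-Engel groups, and let $W=\gen X$. Then
\[
W/Z_c(W)\qquad\text{and}\qquad\gamma_{c+1}(W)
\]
are locally finite of exponent dividing $e$.

For all $m$ and $n$, both conclusions fail if $c$ is replaced by $c-1$, whatever the choice of $e$, even for finite $p$-groups.
\end{thmx}

\begin{corx}\label{B}
There is $s=s(m,n)$ such that, in the situation of Theorem~\ref{A}, every locally nilpotent subgroup of $W$ is $s$-Engel. If the elements of $X$ are Engel in $W$, then $W$ is locally nilpotent and $s$-Engel.

In particular, let $w$ be an arbitrary word and $G$ a locally graded group. If the $w$-values are Engel and are covered by $m$ subgroups which are $n$-Engel groups, then $w(G)$ is $s(m,n)$-Engel.
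\end{corx}

Corollary~\ref{B} improves the theorem of \cite{SS} in four ways.
\begin{enumerate}
\item It applies to every word, and indeed to every normal subset.
\item The bound does not depend on the word.
\item The covering subgroups need only satisfy the $n$-Engel law internally. No bound is assumed on how their elements act on the rest of the group.
\item The group may be infinite.
\end{enumerate}
Theorem~\ref{A} also describes $W$ when the elements of $X$ are not Engel. In that case $W$ need not be an Engel group: $S_3$ is a union of four abelian subgroups. To handle this case we prove a covering analogue of the Baer--Suzuki theorem. Here $F(G)$ is the Fitting subgroup.

\begin{thmx}\label{C}
If a finite group $G$ is generated by a normal subset covered by $m$ nilpotent subgroups, then $G/F(G)$ has $m$-bounded exponent.
\end{thmx}

The Lie-theoretic argument of \cite{SS} needs a commutator-closed set of word values, which is not available here. We replace it by the elementary Lemma~\ref{series}. The proof of Theorem~\ref{C} uses the classification of finite simple groups. Section~\ref{nilcov} can be bypassed when $W$ is finite and nilpotent, as it is under the hypotheses of \cite{SS}: then Theorem~\ref{C} is trivial and Proposition~\ref{exp} is immediate from Lemma~\ref{series}.

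\section{Preliminaries}

We use the following known results. A few others are stated where they are needed.

\begin{enumerate}
\item[(F1)] A finite $d$-generator group of exponent dividing $f$ has $(d,f)$-bounded order (the solution of the restricted Burnside problem \cite{HH,Z}).
\item[(F2)] There are positive integers $\alpha=\alpha(n)$ and $\beta=\beta(n)$ such that $\gamma_{\alpha+1}(H)$ has exponent dividing $\beta$ for every finite $n$-Engel group $H$ (Burns and Medvedev \cite{BM}).
\item[(F3)] If $G$ is finite and $G/Z(G)$ has exponent $f$, then $G'$ has $f$-bounded exponent (Mann \cite{M}).
\item[(F4)] A group with the maximal condition on subgroups which is generated by Engel elements is nilpotent (Baer; see \cite[12.3.7]{R}).
\item[(F5)] Locally graded $n$-Engel groups are locally nilpotent (Kim and Rhemtulla \cite{KR}).
\end{enumerate}

Recall also that a nilpotent group of class at most $d$ generated by elements of order dividing $q$ has exponent dividing $q^d$. Our covering hypotheses pass to quotients by taking images, and to subgroups by taking intersections.

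\begin{lemma}\label{series}
Let $G$ be a nilpotent group generated by a normal subset $X=X_1\cup\dots\cup X_m$, where the $X_i$ are arbitrary subsets. There is a subnormal series
\[
G=N_0\trianglerighteq N_1\trianglerighteq\dots\trianglerighteq N_m=1
\quad\text{with}\quad N_{i-1}=N_i\gen{X_i\cap N_{i-1}}\quad(1\le i\le m).
\]
In particular, if each $\gen{X_i}$ has exponent dividing $f$, then $G$ has exponent dividing $f^m$.
\end{lemma}

\begin{proof}
We use induction on $m$; for $m=0$ the group is trivial. Let $Y$ be the union of the conjugacy classes in $X$ that are disjoint from $X_1$, and put $N_1=\gen Y\trianglelefteq G$. The subgroup $N_1\gen{X_1}$ meets every class in $X$, so its normal closure is $G$. A proper subgroup of a nilpotent group has proper normal closure. Hence $G=N_1\gen{X_1}$. Now $Y$ is a normal generating subset of $N_1$, and it is the union of the $m-1$ sets $Y\cap X_i$ with $i\ge2$. Apply the induction hypothesis to $N_1$.
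\end{proof}

The next lemma uses the familiar rearrangement from the proof of Dicman's lemma. For nilpotent $G$ and commutator-closed $X$ it is contained in \cite[Lemma 3.1]{AS}.

\begin{lemma}\label{product}
If a finite group $G$ is generated by a normal subset $X$ covered by subgroups $H_1,\dots,H_m$, then $G=H_1\cdots H_m$.
\end{lemma}

\begin{proof}
For $x\in X$ let $i(x)$ be least with $x\in H_{i(x)}$. Write $g\in G$ as $x_1\cdots x_l$ with $x_j\in X$. Among such expressions of length $l$, choose one with $(i(x_1),\dots,i(x_l))$ lexicographically least. Since $x_jx_{j+1}=x_{j+1}x_j^{x_{j+1}}$, this sequence is nondecreasing.
\end{proof}

\begin{lemma}\label{milnor}
Let $G$ be any group. If the class $x^G$ is covered by $m$ subgroups which are $n$-Engel, then for each $a\in G$ the subgroup $\gen a^{\gen x}=\gen{a^{x^j}:j\in\Z}$ can be generated by $m+n+1$ elements.
\end{lemma}

\begin{proof}
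Put $a_j=a^{x^j}$. For some $0\le i<j\le m$ the elements $x^{a_i}$ and $x^{a_j}$ lie in the same covering subgroup. Thus $\gen{x,x^b}$ is $n$-Engel, where $b=a_ja_i^{-1}$. This subgroup contains $[b,x]$, so $[b,{}_{n+1}x]=1$.

Let $b_k=[b,{}_kx]$, with $b_0=b$. As $b_k^x=b_kb_{k+1}$ and $b_{n+1}=1$, the subgroup $B=\gen{b_0,\dots,b_n}$ satisfies $B^x=B$. Hence $a_{t+j-i}a_t^{-1}=b^{x^{t-i}}\in B$ for all $t\in\Z$. Therefore $\gen a^{\gen x}=\gen{B,a_0,\dots,a_{j-i-1}}$.
\end{proof}

The next lemma and Section~\ref{sharp} use the Mal'cev correspondence; see \cite[Chapter 6]{Se}.

\begin{lemma}\label{core}
There is a positive integer $q=q(m,d)$ with the following property. If $G$ is nilpotent of class at most $d$ and $x^G$ is covered by subgroups $H_1,\dots,H_m$, then some $H_i$ contains all conjugates of $x^q$.
\end{lemma}

\begin{proof}
Let $F$ be the free nilpotent group of class $d$ on $\xi,\eta_1,\dots,\eta_m$, and let $D=\gen{\xi^F}$. Colour the class $\xi^F$ with $m$ colours, and let $D_i$ be the subgroup generated by the elements of colour $i$. We claim that some $D_i$ has finite index in $D$.

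Let $\mathfrak d_i$ be the rational Lie algebra of $D_i$, inside that of $F$. The element $\log(\xi^g)$ is a polynomial function of the Mal'cev coordinates of $g\in F$, and these range over some $\Z^h$. Each condition $\log(\xi^g)\in\mathfrak d_i$ therefore defines an algebraic subset of $\Z^h$. These $m$ subsets cover $\Z^h$. A product of nonzero polynomials cannot vanish on all of $\Z^h$, so one of the subsets is $\Z^h$. For that $i$ the groups $D_i\le D$ have the same rational Lie algebra, so $|D:D_i|$ is finite.

Give the set of colourings the compact product topology. Subgroups of $F$ are finitely generated, so for each $t$ the condition ``$|D:D_i|\le t$ for some $i$'' is open. By compactness a single $t=t(m,d)$ works for all colourings. Put $q=t!$.

Suppose that for each $i$ there is $g_i\in G$ with $(x^q)^{g_i}\notin H_i$. Map $F$ to $G$ by $\xi\mapsto x$ and $\eta_i\mapsto g_i$. Colour each element of $\xi^F$ by an index $i$ such that its image lies in $H_i$. For some $i$ we have $|D:D_i|\le t$, and so $(\xi^{\eta_i})^q\in D_i$. Then $(x^q)^{g_i}\in H_i$, a contradiction.
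\end{proof}

\section{Coverings by nilpotent subgroups}\label{nilcov}

All groups in this section are finite. In Lemmas~\ref{coprime}--\ref{modOp} we assume:
\begin{equation}\tag{$*$}
K=\gen Y,\text{ where $Y$ is a normal subset covered by $m$ $p$-subgroups of $K$.}
\end{equation}
In these lemmas ``bounded'' means $m$-bounded, independently of the prime $p$. We may assume that $Y$ is closed under taking powers.

\begin{lemma}\label{coprime}
Let $y\in Y$ and $T\le K$. If $[t,y]$ is a $p'$-element for every $t\in T$, then $|T:C_T(y)|\le m$.
\end{lemma}

\begin{proof}
If $t,u\in T$ and $y^t,y^u$ lie in a common $p$-subgroup, then so do $y$ and $y^{ut^{-1}}$. Thus $[ut^{-1},y]$ is both a $p$-element and a $p'$-element, and $y^t=y^u$. Hence $|y^T|\le m$.
\end{proof}

\begin{lemma}\label{simple}
If $K$ is almost simple with socle $S$, then $|S|$ is bounded.
\end{lemma}

\begin{proof}
Choose $y\in Y$ of order $p$. Replace $K$ by $S\gen y$ and $Y$ by $y^S$; this preserves $(*)$. As $K$ acts faithfully on $Y$, we may assume that $|Y|\ge2m$.

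A Sylow $p$-subgroup contains at least $|Y|/m$ elements of $Y$. By double counting, each element of $Y$ lies in a proportion at least $1/m$ of the Sylow $p$-subgroups of $K$. Take distinct $y_1,\dots,y_{2m}\in Y$, and let $\mu_{ij}$ be the proportion containing both $y_i$ and $y_j$. Inclusion--exclusion gives $1\ge2-\sum_{i<j}\mu_{ij}$, so some $\mu_{ij}$ is at least $1/(2m^2)$.

Put $z=y_i^{-1}y_j$ for this pair. Then $z$ is a nontrivial $p$-element of $S$. The map $P\mapsto P\cap S$ between Sylow $p$-subgroups has fibres of equal size. So the proportion $\lambda$ of Sylow $p$-subgroups of $S$ that contain $z$ satisfies
\begin{equation}\label{lam}
\lambda\ge 1/(2m^2).
\end{equation}
Since $p$ divides $|S|$ and $|K:S|\le p$, Lemma~\ref{product} also gives
\begin{equation}\label{ord}
|S|\le |K|_p^{\,m}\le|S|_p^{\,2m}.
\end{equation}

We now use the classification, ignoring finitely many groups. If $S=A_d$, then $|S|_p\le2^d$, and \eqref{ord} bounds $d$.

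Let $S$ be of Lie type over $\mathbb F_q$. Liebeck and Saxl \cite[Theorem 1]{LS} proved that, apart from $\mathrm{PSL}_2(q)$ and finitely many other groups, a nontrivial element of $S$ fixes a proportion at most $4/(3q)$ of the points in any nontrivial transitive action. The action on Sylow $p$-subgroups then gives $\lambda\le4/(3q)$. In $\mathrm{PSL}_2(q)$ a Sylow subgroup $P$ has order at most $q+1$, and $|z^S|\ge q(q-1)/2$. So in this case
\[
\lambda=\frac{|z^S\cap P|}{|z^S|}\le\frac{2(q+1)}{q(q-1)}.
\]
In both cases \eqref{lam} bounds $q$. It remains to bound the dimension $d$ of the natural module $V$ when $S$ is classical. We may assume that $d$ is large.

Write $V=\mathbb F_r^d$, where $r=q^2$ in the unitary case and $r=q$ otherwise. Then $S=\hat S/Z(\hat S)$, where $\hat S$ is $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. Odd-dimensional orthogonal groups in characteristic $2$ are treated as symplectic.

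Suppose that $p\nmid q$. By Wolf's theorem \cite{W}, a completely reducible nilpotent subgroup of $\mathrm{GL}(V)$ has order at most $|V|^2$. Hence $|S|_p\le r^{2d}$. A Sylow subgroup of $S$ in the defining characteristic has order at least $r^{d(d-2)/4}$. So \eqref{ord} bounds $d$.

Suppose that $p\mid q$. The groups $\mathrm{SL}(V)$ and $\mathrm{Sp}(V)$ are transitive on nonzero vectors. In the other cases the orbits are the sets of nonzero vectors of a given norm \cite[\S2.10]{KL}. Counting these vectors shows that, for large $d$, each orbit of $\hat S$ on nonzero vectors of $V$, or of the dual $V^*$, has size at least $r^{d-2}$. Thus, for a nonzero vector $v$ and a subspace $U$ of either space, and a uniformly random $g\in\hat S$,
\begin{equation}\label{prob}
\Pr(vg\in U)\le|U|\,r^{2-d}.
\end{equation}

Lift $z$ to a unipotent element $1+T\in\hat S$; here $T\neq0$. A Sylow $p$-subgroup $P$ of $\hat S$ stabilises a complete flag $V_1<\dots<V_d=V$, and $\lambda=\Pr(1+T\in P^g)$. Put $k=\lfloor d/3\rfloor$.

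If $1+T\in P^g$, then $V_1g\le\ker T$. So if $T$ has rank at least $k$, then \eqref{prob} gives $\lambda\le r^{2-k}$.

Suppose instead that $T$ has rank less than $k$. If $1+T\in P^g$, then $V_kg$ is $T$-invariant, so
\[
V_kg\le\ker T\qquad\text{or}\qquad V_kg\cap VT\ne0.
\]
Fix a nonzero $\varphi\in V^*$ vanishing on $\ker T$. The first event forces $\varphi g^{-1}$ to annihilate $V_k$, so it has probability at most $r^{2-k}$. Summing \eqref{prob} over the nonzero vectors of $V_k$ shows that the second has probability at most $r^{2k+2-d}\le r^{2-k}$.

In all cases $\lambda\le2r^{2-k}$, and \eqref{lam} bounds $d$.
\end{proof}

We need two facts about permutations.

\begin{enumerate}
\item[(P1)] If a permutation $y$ moves $u$ points, there is a set $J$ of at least $u/3$ points with $J\cap J^y=\varnothing$.
\item[(P2)] Suppose that a transitive group is generated by elements that each move at most $u$ points, and that its nonabelian composition factors have order at most $b$. Then its degree is $(u,b)$-bounded.
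\end{enumerate}
For (P1), take alternate points in each cycle. For (P2), assume that the degree exceeds $1$ and take a system of maximal proper blocks. Some generator moves a block, so the blocks have size at most $u$. The group induced on the blocks is primitive and has a nontrivial element moving at most $u$ points. By Jordan's theorem \cite[\S3.3]{DM}, such a group has $u$-bounded degree or contains the alternating group. In the latter case its degree is $b$-bounded.

\begin{lemma}\label{chief}
If a chief factor $V$ of $K$ is not a $p$-group, then $|K:C_K(V)|$ is bounded.
\end{lemma}

\begin{proof}
Passing to a quotient, we may regard $V$ as a minimal normal subgroup.

\emph{Nonabelian factors.} Let $V=S_1\times\dots\times S_t$ with the $S_j$ simple. If $t=1$, apply Lemma~\ref{simple} to $K/C_K(V)$. Let $t>1$. Suppose that $y\in Y$, that $J$ is a set of indices with $J\cap J^y=\varnothing$, and that $T_j\le S_j$ is a $p'$-subgroup for each $j\in J$. Then $T=\prod_{j\in J}T_j$ commutes with $T^y$ and meets it trivially. Lemma~\ref{coprime} gives $|T|\le m$.

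Some $y\in Y$ moves a factor. Taking $|J|=1$, we see that the Sylow subgroups of that factor for primes other than $p$ have order at most $m$. Its Sylow $p$-subgroup therefore has index at most $m!$, so $|S_1|\le(m!)!$. We have now shown that all nonabelian composition factors of $K$ have bounded order.

Next take $J$ as in (P1), with all $T_j$ nontrivial. This shows that each $y\in Y$ moves at most $3\log_2m$ factors. By (P2), $t$ is bounded. Hence every nonabelian chief factor of $K$ has bounded order.

\emph{Abelian factors.} Now $V$ is a $p'$-group, which we write additively. Put $L=K/C_K(V)$. Lemma~\ref{coprime} gives $|[V,y]|\le m$ for $y\in Y$. Note that $|[V,[g,h]]|$ is at most $|[V,g]|^2$, and also at most $|[V,h]|^2$, for all $g,h\in L$. If $L$ is abelian and nontrivial, then $V=[V,y]$ for some $y\in Y$ and we are done.

So assume that $L$ is nonabelian. Let $N$ be minimal among the noncentral normal subgroups of $L$, and let $Z=N\cap Z(L)$. We find a subgroup $1\ne U\trianglelefteq N$ with $|[V,U]|$ bounded.

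If $N$ is abelian, choose $a\in N$ and $y\in Y$ with $[a,y]\neq1$ in $L$, and take $U=\gen{[a,y]}$. Otherwise minimality shows that $Z=Z(N)$ and that $N/Z$ is a chief factor of $L$. This factor is noncyclic and hence noncentral. So there are $a\in N$ and $y\in Y$ with $g=[a,y]\notin Z$, and $|[V,g]|\le m^2$. If $N/Z$ is abelian, choose $b\in N$ with $[g,b]\ne1$ and take $U=\gen{[g,b]}\le Z$. If $N/Z$ is nonabelian, it has bounded order by the first part. Then $|g^N|$ is bounded, and we take $U=\gen{g^N}$.

By Clifford's theorem $V=V_1\oplus\dots\oplus V_t$, where the $V_j$ are the homogeneous components for $N$, permuted transitively by $L$. The subgroup $U$ acts nontrivially on some $V_j$, and hence on each simple $N$-submodule $M$ of $V_j$. As $U\trianglelefteq N$, we have $M=[M,U]$. Thus $V_j\le[V,U]$, and the components have bounded order.

If $y\in Y$ and $J\cap J^y=\varnothing$, then $y-1$ is injective on $\bigoplus_{j\in J}V_j$, so $2^{|J|}\le m$. By (P1) and (P2), $t$ is bounded. Hence $|V|$ and $|L|$ are bounded.
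\end{proof}

\begin{lemma}\label{modOp}
The exponent of $K/O_p(K)$ is bounded.
\end{lemma}

\begin{proof}
We may assume that $O_p(K)=1$. Let $C$ be the intersection of the centralisers of the chief factors of $K$ that are not $p$-groups. By Lemma~\ref{chief}, $K/C$ has bounded exponent.

The group $C$ is soluble, since it centralises all nonabelian chief factors. Also $F(C)$ is a $p'$-group, so it lies in the hypercentre $Z_\infty(C)$. If $C\ne Z_\infty(C)$, the preimage of a minimal normal subgroup of $C/Z_\infty(C)$ would be a nilpotent normal subgroup larger than $F(C)$. Thus $C=F(C)$ is a $p'$-group.

By Lemma~\ref{coprime}, $|C:C_C(y)|\le m$ for each $y\in Y$. Hence $g^{m!}\in Z(K)$ for all $g\in C$, and $K/Z(K)$ has bounded exponent. By (F3), so does $K'$. Finally $C\le K'$, because $K/K'$ is a $p$-group. So $K$ has bounded exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
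We may assume that the normal subset $X$ is closed under taking powers. Let $X_p$ be the set of $p$-elements of $X$, and let $K_p=\gen{X_p}$. Then $G$ is the product of the normal subgroups $K_p$. Since the covering subgroups are nilpotent, each pair $(K_p,X_p)$ satisfies $(*)$.

By Lemma~\ref{modOp}, there is $E_0=E_0(m)$ such that the image of each $K_p$ in $G/F(G)$ has exponent dividing $E_0$. This image is generated by $p$-elements, so it is trivial unless $p$ divides $E_0$. Hence $G/F(G)$ has exponent dividing $E_0^{E_0}$.
\end{proof}

\begin{proposition}\label{exp}
If a finite group $G$ is generated by a normal subset $X$ covered by $m$ nilpotent subgroups of exponent dividing $f$, then $G$ has $(m,f)$-bounded exponent.
\end{proposition}

\begin{proof}
With the notation above, $G=\prod_{p\mid f}K_p$, so it suffices to treat $K=K_p$. Let $P_1,\dots,P_m$ be Sylow $p$-subgroups of $K$ covering $X_p$. Put $Q=O_p(K)$ and $R_i=\gen{X_p\cap P_i}\trianglelefteq P_i$. By Lemma~\ref{series}, $R_i$ has exponent dividing $f^m$.

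Since $Q\le P_i$, the subgroup $[Q,R_i]$ lies in $R_i$, and it is normal in $Q$. So $Q_0=\prod_i[Q,R_i]$ has exponent dividing $f^{m^2}$. We have $[Q,R_i]\le Q_0\le Q$ for all $i$, and the $R_i$ generate $K$. Hence $Q_0\trianglelefteq K$, and $Q/Q_0$ is central in $K/Q_0$. By Lemma~\ref{modOp} and (F3), $(K/Q_0)'$ has $m$-bounded exponent. The exponent of $K/K'$ divides $f$, and the result follows.
\end{proof}

\section{Theorem A for finite groups}\label{finite}

Let $G=\gen X$ be finite, where the normal subset $X$ is covered by $n$-Engel subgroups $H_1,\dots,H_m$. These are nilpotent by (F4). We may assume that $H_i=\gen{X\cap H_i}$. In this section ``bounded'' means $(m,n)$-bounded. We take $\alpha,\beta$ from (F2), and write $\kappa=\kappa(n)$ and $c=m\kappa$.

We first record that
\begin{equation}\label{powers}
G/\gen{x^q:x\in X}\ \text{ has $(m,n,q)$-bounded exponent for every $q\geq1$.}
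\end{equation}
Indeed, in this quotient the image of $H_i$ is generated by elements of order dividing $q$. By (F2) it has exponent dividing $q^\alpha\beta$, so Proposition~\ref{exp} applies.

By Theorem~\ref{C} there is a bounded $E$ such that
\[
N=\gen{x^E:x\in X}
\]
is nilpotent. By \eqref{powers}, $G/N$ has bounded exponent.

\step{1}{$G$ has a normal series of bounded length in which each factor is abelian or has bounded exponent.}

Apply Lemma~\ref{series} to $N$ and its normal generating set $\{x^E:x\in X\}$, which is covered by the $H_i$. We obtain a subnormal series $N=N_0\trianglerighteq\dots\trianglerighteq N_m=1$ with $n$-Engel factors.

Put $D_0=N$, and let $D_{i+1}$ be generated by the $\beta$th powers of the elements of $\gamma_{\alpha+1}(D_i)$. By (F2) and induction, $D_i\le N_i$, so $D_m=1$. The subgroups $\gamma_j(D_i)$ with $1\le j\le\alpha+1$ are normal in $G$. Together with $G$ they form the required series.

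\step{2}{$G$ has a normal series of bounded length in which each factor is central in $G$ or has bounded exponent.}

It suffices to refine each abelian factor from Step~1. Passing to a quotient, and keeping the notation for images, we may assume that this factor is an abelian normal subgroup $A$. We write $A$ additively, and $[A,{}_jU]$ denotes $[A,U,\dots,U]$ with $j$ copies of $U$.

The subgroup $B_i=A\cap H_i$ is normal in $H_iA$. Let $K_i$ be the centraliser in $H_iA$ of $(m!A+B_i)/B_i$, that is,
\[
K_i=\{g\in H_iA:\ m!\,[A,g]\le B_i\}.
\]
We claim that the subgroups $K_i$ cover $X$. For $x\in X$, the set $x^A$ is a coset of the subgroup $[A,x]$. Some $H_i$ contains a proportion at least $1/m$ of this coset. Then $x\in H_iA$, and $H_i\cap[A,x]$ has index at most $m$ in $[A,x]$. Thus $x\in K_i$, as claimed.

Moreover $m!\,[A,{}_{\alpha+1}K_i]\le[B_i,{}_\alpha H_i]\le\gamma_{\alpha+1}(H_i)$. With $v=m!\,\beta$ and $l=\alpha+1$, this gives
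\begin{equation}\label{Ki}
v\,[A,{}_lK_i]=0\qquad(1\le i\le m).
\end{equation}

Next suppose that $J=UL\le G$, where $U\trianglelefteq J$, $L\le K_i$ for some $i$, and $u[A,{}_kU]=0$. The subgroups $A_j=[A,{}_jU]$ are $J$-invariant, and $U$ acts trivially on $A_j/A_{j+1}$. So \eqref{Ki} gives $v[A_j,{}_lJ]\le A_{j+1}$. Iterating, we get
\begin{equation}\label{ext}
uv^k\,[A,{}_{kl}J]=0.
\end{equation}
Apply Lemma~\ref{series} to $N$ again, this time covering its generating set by the $K_i$. Using \eqref{ext} $m$ times along the resulting series, starting from the trivial subgroup, we obtain bounded positive integers $u,k$ with
\[
u\,[A,{}_kN]=0.
\]

It remains to refine the $k$ factors $\bar A=[A,{}_jN]/[A,{}_{j+1}N]$ with $0\le j<k$. As an operator on $\bar A$, each $x\in X$ satisfies $x^E=1$, and also $v(x-1)^{\alpha+1}=0$ by \eqref{Ki}. Expanding $(1+(x-1))^E=1$ gives $E(x-1)=(x-1)^2h(x)$ for an integer polynomial $h$. Hence
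\[
vE^\alpha(x-1)=v(x-1)^{\alpha+1}h(x)^\alpha=0.
\]
Thus $G$ centralises $vE^\alpha\bar A$, while $\bar A/vE^\alpha\bar A$ has bounded exponent. This completes Step~2.

\step{3}{For some bounded $d$, the subgroup $\gamma_{d+1}(G)$ has bounded exponent.}

We prove the following by induction on $d$. If a finite group $G$ has a normal series of length $d$ whose factors are central or have exponent dividing $f$, then $\gamma_{d+1}(G)$ has $(d,f)$-bounded exponent.

The case $d=0$ is trivial. Otherwise let $T$ be the term just above $1$, and put $M=\gamma_d(G)T$. By induction $M/T$ has $(d,f)$-bounded exponent $f_1$. If $T$ has exponent dividing $f$, we are done. If $T$ is central, then $M'$ has $f_1$-bounded exponent by (F3). For $a\in M$ and $g\in G$ we have $[a,g]^{f_1}\equiv[a^{f_1},g]=1$ modulo $M'$. So $[M,G]$ has $f_1$-bounded exponent, and it contains $\gamma_{d+1}(G)$.

\step{4}{The subgroup $\gamma_{c+1}(G)$ has bounded exponent.}

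Within this step we may factor out normal subgroups of bounded exponent. By Step~3 we may therefore assume that $G$ is nilpotent of class at most $d$. Let $M_i$ be the normal core of $H_i$, and let $M=M_1\cdots M_m$. By Lemma~\ref{core} there is a bounded $q$ with $x^q\in M$ for all $x\in X$.

Consider the free group of rank $\kappa+1$ in the variety of $n$-Engel groups of class at most $d$. Modulo its torsion subgroup it has class at most $\kappa$. So this variety satisfies a law $[y_1,\dots,y_{\kappa+1}]^t=1$ with $t=t(n,d)\geq1$. Thus each $\gamma_{\kappa+1}(M_i)$ is a normal subgroup of $G$ of exponent dividing $t^d$.

Factor out these $m$ subgroups. By Fitting's theorem, $M$ now has class at most $m\kappa=c$. For $j>c$ and $x_1,\dots,x_j\in X$ we get
\[
[x_1,\dots,x_j]^{q^j}\equiv[x_1^q,\dots,x_j^q]=1\pmod{\gamma_{j+1}(G)}.
\]
So $\gamma_j(G)/\gamma_{j+1}(G)$ has exponent dividing $q^j$ for $c<j\le d$, as required.

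\step{5}{The quotient $G/Z_c(G)$ has bounded exponent.}

Let $\Gamma=\gamma_{c+1}(G)$, and let $f$ be its exponent, which is bounded. For $a\in\Gamma$ and $x\in X$, the subgroup $\gen a^{\gen x}$ has bounded order by Lemma~\ref{milnor} and (F1). So the orbits of $\gen x$ on $\Gamma$ have bounded length. Hence there is a bounded $q$ such that $x^q\in C=C_G(\Gamma)$ for all $x\in X$. By \eqref{powers}, $G/C$ has bounded exponent. Also $C$ has class at most $c+1$, since $\gamma_{c+1}(C)\le\Gamma\cap C\le Z(C)$.

Fix $g\in C$ and $y_1,\dots,y_c\in G$. Repeated use of $[u,y]=u^{-1}u^y$ gives
\[
[g^t,y_1,\dots,y_c]=a_1^t\cdots a_r^t\qquad(t\ge1),
\]
where the $a_i\in C$ are conjugates of $g^{\pm1}$ that do not depend on $t$. By the Hall--Petresco formula \cite[III.9]{H}, there are $\tau_j\in\gamma_j(C)$, independent of $t$, such that
\[
a_1^t\cdots a_r^t=\tau_1^{\binom t1}\tau_2^{\binom t2}\cdots\tau_t^{\binom tt}\qquad(t\ge1).
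\]
The left side lies in $\Gamma$ for every $t$. By induction on $t$, every $\tau_t$ lies in $\Gamma$. Also $\tau_j=1$ for $j>c+1$.

Take $t=f\,(c+1)!$. Then $f$ divides $\binom tj=\frac tj\binom{t-1}{j-1}$ for $1\le j\le c+1$, so $[g^t,y_1,\dots,y_c]=1$. Thus $g^t\in Z_c(G)$ for all $g\in C$. This completes Step~5.

\medskip
Steps 4 and 5 give the number $e(m,n)$ of Theorem~\ref{A} for finite groups.

\section{Locally graded groups}

We show that the same $e$ works in general. The reduction follows the usual method of proving that the finite residual is finitely generated; compare \cite{KR,STT}.

\begin{proposition}\label{lg}
In the situation of Theorem~\ref{A}, every subgroup $G$ generated by finitely many elements of $X$ is finite-by-nilpotent. In particular, it is residually finite and satisfies the maximal condition.
\end{proposition}

\begin{proof}
Replace $X$ and the covering subgroups $H_i$ by their intersections with $G$. Let $R$ be the intersection of the subgroups of finite index in $G$, and put $\bar G=G/R$.

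By Section~\ref{finite}, $\bar G$ satisfies the law $[g^e,y_1,\dots,y_c]=1$. The subgroup $Z_c(\bar G)$ is defined by equations, so it is closed in the profinite topology. Thus $\bar G/Z_c(\bar G)$ is finitely generated, residually finite and of finite exponent. It is finite by (F1). By Baer's generalisation of Schur's theorem \cite[14.5.1]{R}, $\gamma_{c+1}(\bar G)$ is then finite. So $R$ has finite index in $R_1=\gamma_{c+1}(G)R$.

Lemma~\ref{series}, applied to $G/R_1$, gives a series
\[
G=N_0\trianglerighteq\dots\trianglerighteq N_m=R_1,\qquad N_{i-1}=N_i\gen{X\cap H_i\cap N_{i-1}}.
\]
We show by induction that each $N_i$ is finitely generated. Suppose that $N_{i-1}$ is. Then $N_{i-1}=\gen{S,H}$, where $S$ is a finite subset of $N_i$ and $H$ is generated by finitely many elements of $X\cap H_i$. By (F5), $H$ is nilpotent. We have $N_i=\gen{S^H}(H\cap N_i)$, and $H\cap N_i$ is finitely generated. It remains to treat $\gen{S^H}$.

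The group $H$ is a finite product $\gen{x_1}\cdots\gen{x_k}$, where the $x_j$ are among its chosen generators, with repetitions allowed. This follows by induction on the class: the last nontrivial term of the lower central series is central and is generated by finitely many commutators $[z_1,\dots,z_j]$ in the generators, and these satisfy $[z_1,\dots,z_j]^t=[z_1^t,z_2,\dots,z_j]$ for all $t\in\Z$.

Starting with $\gen S$, close successively under conjugation by $\gen{x_1},\dots,\gen{x_k}$. The result is $\gen{S^H}$, and each step preserves finite generation by Lemma~\ref{milnor}. This completes the induction.

Thus $R_1$ is finitely generated, and hence so is $R$. Suppose that $R\ne1$. Since $G$ is locally graded, $R$ has a proper characteristic subgroup $R_0$ of finite index. Then $G/R_0$ is finitely generated and finite-by-nilpotent, hence residually finite. This gives $R\le R_0$, a contradiction. Therefore $R=1$ and $R_1$ is finite.
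\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{A}]
The statements that $W/Z_c(W)$ and $\gamma_{c+1}(W)$ have exponent dividing $e$ are expressed by laws. Every finite subset of $W$ lies in a subgroup $G$ as in Proposition~\ref{lg}. The laws hold in all finite quotients of $G$ by Section~\ref{finite}, so they hold in $G$, and hence in $W$. Finitely generated subgroups of $W$ are finite-by-nilpotent, so periodic sections of $W$ are locally finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Let $T$ be a nilpotent two-generator subgroup of $W$. By Theorem~\ref{A}, $T/Z_c(T)$ is finite of exponent dividing $e$. By (F1) its order is $(m,n)$-bounded. So the class of $T$ is at most some $s=s(m,n)$. Therefore every locally nilpotent subgroup of $W$ is $s$-Engel. If the elements of $X$ are Engel in $W$, then $W$ is locally nilpotent by Proposition~\ref{lg} and (F4). Finally, the set of values of any word is a normal subset.
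\end{proof}

\section{Optimality of $c$}\label{sharp}

We prove the last assertion of Theorem~\ref{A}. Write $\kappa=\kappa(n)$ and $c=m\kappa$.

Let $\mathcal V$ be the class of rational Lie algebras $L$ of class at most $\kappa$ for which the group $\exp L$ is $n$-Engel. By the Baker--Campbell--Hausdorff formula, $\mathcal V$ is a variety. In characteristic zero it is defined by multilinear identities. So its free algebras are graded, and it is closed under tensoring with commutative associative $\Q$-algebras.

A law of a finitely generated torsion-free nilpotent group is a polynomial identity in Mal'cev coordinates, so it also holds in the rational Mal'cev completion. Hence $\mathcal V$ has a free algebra $L$ of finite rank and class exactly $\kappa$.

Let $\delta$ be the derivation of $L$ that multiplies the component of degree $j$ by $j$. Regard the semidirect product $U=L\rtimes\Q\delta$ as an $L$-module. As $\delta$ is invertible, $[U,L]=L$, and so $[U,{}_\kappa L]=\gamma_\kappa(L)\ne0$. Put
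\[
V=L\otimes U^{\otimes(m-1)},\qquad \mathfrak g=V\rtimes(L_1\oplus\dots\oplus L_m),
\]
where $V$ is abelian and $L_i\cong L$ acts on the $i$th tensor factor. Then $\mathfrak g$ is the sum of the ideals
\[
I_1=V+L_1,\qquad I_i=[V,L_i]+L_i\quad(2\le i\le m).
\]
As an $L_i$-module, $I_i\cap V$ is a direct sum of copies of the adjoint module. Thus $I_i\cong L\otimes(\Q\oplus J_i)$, where $J_i$ is an ideal with $J_i^2=0$. So $I_i\in\mathcal V$.

It follows that $\mathfrak g$ is nilpotent of class at most $c$. Acting on $V$ with $\kappa-1$ suitable elements of $L_1$, and with $\kappa$ suitable elements of each other $L_i$, gives a nonzero result. So the class is exactly $c$.

Let $G\le\exp\mathfrak g$ be generated by the exponentials of bases of the ideals $I_i$. This is a finitely generated torsion-free nilpotent group of class $c$. It is generated by the union $X$ of the $m$ normal $n$-Engel subgroups $G\cap\exp I_i$. Choose $g_1,\dots,g_c\in G$ with $[g_1,\dots,g_c]\neq1$. For every $e\ge1$,
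\[
[g_1^e,g_2,\dots,g_c]=[g_1,\dots,g_c]^e\ne1.
\]
For any prime $p$, the group $G$ is residually a finite $p$-group, so this element survives in a finite $p$-quotient $P$. The group $P$ and the image of $X$ satisfy the hypotheses of Theorem~\ref{A}. However, neither $P/Z_{c-1}(P)$ nor $\gamma_c(P)$ has exponent dividing $e$. This completes the proof of Theorem~\ref{A}. \qed

\end{document}
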